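\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weak coupling for degenerate symbols]{A short proof of the weak
  coupling asymptotics for Schr\"odinger type operators with degenerate
  kinetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Hainzl and Seiringer on the
  bound states of $T+\lambda V$ as $\lambda\to0$, for symbols
  $T(p)=|P(p)|^r$ that vanish on a hypersurface. The proof needs less
  decay of $V$, and it extends the parts of the theorem that were
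  restricted to $r<2$ to the range $r<3$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the negative spectrum of the operator
\begin{equation}\label{hl}
  H_\lambda = T+\lambda V \qquad\text{on } L^2(\R^n)\,,
\end{equation}
where $V$ is a real potential, $\lambda>0$, and $T$ is a Fourier
multiplier whose symbol $T(p)=|P(p)|^r$ vanishes on a compact
hypersurface $S$. The standard examples are $|p^2-\mu|$, from the BCS
theory of superfluidity, and the roton symbol $(|p|-p_0)^2$.

Laptev, Safronov and Weidl \cite{LSW} observed that the bound states of
\eqref{hl} are governed by a compact operator $\V_S$ on $L^2(S)$.
Extending work of Frank, Hainzl, Naboko and Seiringer \cite{FHNS} on the
BCS model, Hainzl and Seiringer \cite[Theorem~1]{HS} proved that each
eigenvalue $a_S^i<0$ of $\V_S$ produces an eigenvalue $-e_i(\lambda)$ of
$H_\lambda$ with $\lambda f(e_i(\lambda))\to-1/a_S^i$ as $\lambda\to0$.
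Here
\begin{equation}\label{fe}
  f(e)=\left\{\begin{aligned}
    &\int_\R\frac{dt}{|t|^r+e}
      =\frac{2\pi}{r\sin(\pi/r)}\,\frac1{e^{(r-1)/r}} &&\text{if } r>1\\
    &\int_{-1}^1\frac{dt}{|t|+e}=2\ln(1+1/e) &&\text{if } r=1\,.
  \end{aligned}\right.
\end{equation}
Their theorem also describes the eigenvectors and, for $r<2$, bounds all
remaining eigenvalues and gives a criterion for $H_\lambda\ge0$.

The proof in \cite{HS} follows the scheme of Simon \cite{simon}. The
Birman--Schwinger operator is split into a singular part and a remainder
$M_e$, whose norm is estimated by means of Gauss' theorem and, for radial
symbols, Bessel functions. Inverting $1+\lambda M_e$ leads to an operator
on $L^2(S)$ that depends on both $\lambda$ and $e$, and perturbation
theory then gives an implicit equation for $e$. For $r=1$ and curved $S$,
Cuenin and Merz \cite{CM} used the Tomas--Stein theorem to admit
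non-integrable potentials, which we do not consider. They noted that the
leading asymptotics needs no moment condition on $V$. They use the same
perturbation argument, and also offer an existence proof based on Riesz
projections. Trial functions give the existence of bound states very simply
\cite{P,HHRV}, but the asymptotics is not obtained in those papers.

Our purpose is to prove all of \cite[Theorem~1]{HS} without a reduced
operator or an implicit equation. We work with the non-negative operator
$B_e=|V|^{1/2}(T+e)^{-1}|V|^{1/2}$ and make two observations. First, the
bound states are counted by the selfadjoint operator
$B_e^{1/2}(\sgn V)B_e^{1/2}$. Since the square root is continuous, the
asymptotics follows from the min-max principle as soon as $B_e/f(e)$
converges, and no rate is needed. Second, the statements about the
remaining eigenvalues need only an \emph{upper} bound on $B_e$, in which
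the singular part may carry an arbitrary constant. Schwarz's inequality
gives such a bound.

Several ingredients are borrowed. The symmetrization by a square root
appears in \cite{FHNS}, where it is applied to the limiting operator
rather than to $B_e$. The convergence of $B_e/f(e)$, and the idea of proving
it by integrating over level sets of $P$, are contained in \cite{HS,CM}
under the hypotheses of those papers. The decomposition \eqref{split}
below is an explicit instance of Douglas' factorization lemma \cite{D}.
We prove what we need of all these. The second order expansion in
\cite[Theorem~2]{HS} is a separate result and is not treated here.

\section{Main results}

Let $n\ge2$. As in \cite{HS}, we assume that
\begin{itemize}
\item[(T1)] $T(p)=|P(p)|^r$, where $1\le r<\infty$ and $P$ is real,
  measurable and locally bounded,
\item[(T2)] the set $S=\{p\,|\,P(p)=0\}\neq\emptyset$ has a compact
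  neighborhood $\Omega$ on which $P$ is $C^2$ and $\nabla P\ne0$,
\item[(T3)] $T(p)\ge C_1|p|^s+C_2$ outside $\Omega$, with $C_1,C_2,s>0$.
\end{itemize}
The potential is real and belongs to $L^1(\R^n)\cap L^q(\R^n)$, where
$q=n/s$ if $n>s$, $q>1$ is arbitrary if $n=s$, and $q=1$ if $n<s$. The
operator $H_\lambda$ is defined as a form sum. We write
$V^{1/2}=\sgn(V)|V|^{1/2}$.

Equip $S$ with surface measure. With
$\hat\varphi(p)=(2\pi)^{-n/2}\int\ee^{-\ii x\cdot p}\varphi(x)\,dx$, define
$F_S:L^1(\R^n)\to L^2(S)$ and $\V_S:L^2(S)\to L^2(S)$ by
\begin{equation}
  F_S\varphi=|\nabla P|^{-1/2}\,\hat\varphi\,\big|_S\,,\qquad
  \V_S=F_SVF_S^*\,.
\end{equation}
Let $a_S^1\le a_S^2\le\dots$ be the negative eigenvalues of $\V_S$,
repeated according to multiplicity, and let $N\in\{0,1,\dots,\infty\}$ be
their number. In the same way, let $-e_1(\lambda)\le-e_2(\lambda)\le\dots$
be the negative eigenvalues of $H_\lambda$. We set $e_i(\lambda)=0$ if
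there are fewer than $i$ of them.

The last two parts of the theorem require one of the following conditions:
\begin{itemize}
\item[(M1)] $\int|x|^\kappa|V(x)|\,dx<\infty$ for some $\kappa$ with
  $r-1<\kappa\le2$,
\item[(M2)] $T$ is radial, $n\ge3$ and $r<2$.
\end{itemize}

\begin{Theorem}\label{main}
  Let $T$ and $V$ be as above.
  \begin{itemize}
  \item[(i)] For each negative eigenvalue $a_S^i$ of $\V_S$ we have
    $e_i(\lambda)>0$ for all $\lambda>0$, and
    \begin{equation}\label{limit}
      \lim_{\lambda\to0}\lambda f(e_i(\lambda))=-1/a_S^i\,.
    \end{equation}
  \item[(ii)] For such an $i$, let $\psi_\lambda$ be any eigenvector of
    $H_\lambda$ with eigenvalue $-e_i(\lambda)$. There are unit vectors
    $u_\lambda\in\ker(\V_S-a_S^i)$ such that, with $\psi_\lambda$
    suitably normalized,
    \begin{equation}\label{vectors}
      \lim_{\lambda\to0}
      \big\|V^{1/2}\psi_\lambda-V^{1/2}F_S^*u_\lambda\big\|_2=0\,.
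    \end{equation}
    If $a_S^i$ is simple, $u_\lambda$ can be taken independent of
    $\lambda$.
  \item[(iii)] Assume {\rm(M1)} or {\rm(M2)}. There are $c,\lambda_0>0$
    such that, for $\lambda\le\lambda_0$, every negative eigenvalue
    $-e_j(\lambda)$ with $j>N$ satisfies
    $f(e_j(\lambda))\ge c\lambda^{-2}$.
  \item[(iv)] Assume {\rm(M1)} or {\rm(M2)}. If
    $F_S(V-\delta|V|)F_S^*\ge0$ for some $\delta>0$, then
    $H_\lambda\ge0$ for all sufficiently small $\lambda$.
  \end{itemize}
\end{Theorem}

\begin{Remark}
  Theorem~\ref{main} contains \cite[Theorem~1]{HS}. There, (iii) and (iv)
  are stated for $r<2$. Moreover, unless $T$ is radial and $n\ge3$, it is
  assumed throughout that
  $\iint|V(x)||x-y|^\kappa|V(y)|\,dx\,dy<\infty$, with $\kappa=2$ for
  non-radial $T$ and $\kappa=1$ for radial $T$ and $n=2$. By Fubini's
  theorem, $\int|x-y|^\kappa|V(x)|\,dx$ is then finite for some $y$, and
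  hence for $y=0$. If $r<2$, this gives (M1).
\end{Remark}

\begin{Remark}
  Condition (M1) allows every $r<3$. For the roton symbol, where $r=2$,
  parts (iii) and (iv) hold whenever $|V|$ has a finite moment of some
  order greater than one.
\end{Remark}

\begin{Remark}
  If $a_S^i$ is degenerate, the eigenvector of $\V_S$ in (ii) has to be
  allowed to depend on $\psi_\lambda$, here as in \cite{HS}. For radial
  $T$ and $V$, for instance, one is free to rotate $\psi_\lambda$
  differently for each $\lambda$. The eigenspace is finite dimensional,
  so every sequence $\lambda\to0$ has a subsequence along which
  \eqref{vectors} holds with a fixed eigenvector.
\end{Remark}

\section{Proofs}

Let $J=\sgn V$ and, for $e>0$,
\begin{equation}
  X_e=|V|^{1/2}(T+e)^{-1/2}\,,\qquad Y=|V|^{1/2}F_S^*\,.
\end{equation}
Since $V\in L^1$, the operator $Y:L^2(S)\to L^2(\R^n)$ is
Hilbert--Schmidt, and $\V_S=Y^*JY$. Since $T+e\ge c_e(1+|p|^s)$, H\"older's
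inequality and the Sobolev embedding $H^{s/2}\subset L^{2q/(q-1)}$ give
$\|X_e\|^2\le C_e\|V\|_q$. Cutting off first the large values of $|V|$ and
then the large momenta, we see that $X_e$ is a norm limit of
Hilbert--Schmidt operators. Thus $X_e$ is compact, $H_\lambda$ is well
defined on the form domain of $T$, and its negative spectrum is discrete.

We shall compare the non-negative compact operators
\begin{equation}
  A_e=\frac{X_eX_e^*}{f(e)}=\frac{B_e}{f(e)}
  \qquad\text{and}\qquad A_0=YY^*\,.
\end{equation}
For compact $A\ge0$ on $L^2(\R^n)$, let $\mu_i(A)$ be the $i$-th lowest
negative eigenvalue of $A^{1/2}JA^{1/2}$, or zero if there are fewer than
$i$. The map $A\mapsto A^{1/2}$ is norm continuous, as one sees by
approximating the square root by polynomials. By the min-max principle,
$\mu_i$ is therefore norm continuous as well. We use the Birman--Schwinger
principle in the following form.

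\begin{proposition}\label{prop}
  We have $\mu_i(A_0)=a_S^i$ for each negative eigenvalue $a_S^i$ of
  $\V_S$. For all $i$ and all $e,\lambda>0$,
  \begin{equation}\label{count}
    e_i(\lambda)>e\quad\Longleftrightarrow\quad
    \lambda f(e)\,\mu_i(A_e)<-1\,.
  \end{equation}
  If $H_\lambda\psi=-e\psi$ with $\psi\ne0$, then $\phi=V^{1/2}\psi$ is
  non-zero and
  \begin{equation}\label{bs}
    \phi=-\lambda f(e)JA_e\phi\,.
  \end{equation}
\end{proposition}

\begin{proof}
  The non-zero eigenvalues of a product of two bounded operators, with
  their multiplicities, do not depend on the order of the factors. If
  $A=ZZ^*$, they are thus the same for $Z^*JZ$, $JA$ and
  $A^{1/2}JA^{1/2}$. The choice $Z=Y$ gives the first claim.

  The substitution $h=(T+e)^{1/2}\psi$ maps the form domain of $T$
  bijectively onto $L^2(\R^n)$, and
  \[
    (\psi,(H_\lambda+e)\psi)=(h,(1+\lambda X_e^*JX_e)h)\,.
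  \]
  The maximal dimension of a subspace on which the form is negative
  definite is the same on both sides. With $Z=f(e)^{-1/2}X_e$, this is
  \eqref{count}. Finally, $H_\lambda\psi=-e\psi$ implies
  $h=-\lambda X_e^*\phi$ with $\phi=JX_eh=V^{1/2}\psi$. Hence $\phi\ne0$,
  and applying $JX_e$ gives \eqref{bs}.
\end{proof}

The only estimates we need are the following. They are proved at the end
of the section.

\begin{Lemma}\label{lem}
  We have $\|A_e-A_0\|\to0$ as $e\to0$. If {\rm(M1)} or {\rm(M2)} holds,
  there is a constant $K>0$ such that
  \begin{equation}\label{upper}
    X_eX_e^*\le K\big(1+f(e)YY^*\big)\qquad\text{for all } e>0\,.
  \end{equation}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
  (i) Write $a=a_S^i$. By Lemma~\ref{lem}, $\mu_i(A_e)\to a<0$ as
  $e\to0$. Since $f(e)\to\infty$, \eqref{count} shows that
  $e_i(\lambda)>0$ for every $\lambda>0$. The function $f$ is a decreasing
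  bijection of $(0,\infty)$, so for fixed $\theta>0$ we may define $e$ by
  $\lambda f(e)=\theta$. Then \eqref{count} reads
  \[
    \lambda f(e_i(\lambda))<\theta\quad\Longleftrightarrow\quad
    \theta\,\mu_i(A_e)<-1\,.
  \]
  As $\lambda\to0$ we have $e\to0$. The inequality on the right thus
  eventually holds if $\theta>-1/a$, and eventually fails if
  $\theta<-1/a$. This proves \eqref{limit}.

  \smallskip
  (ii) Normalize $\phi=V^{1/2}\psi_\lambda$ by $\|\phi\|=1$, and put
  $w=a^{-1}Y^*\phi$. By \eqref{bs}, \eqref{limit} and Lemma~\ref{lem},
  \[
    \phi=a^{-1}JA_0\phi+o(1)=JYw+o(1)
  \]
  in norm as $\lambda\to0$. Applying $Y^*$ gives $(\V_S-a)w=o(1)$. Since
  $a$ is isolated in the spectrum of $\V_S$, the vector $w$ differs by
  $o(1)$ from its projection $u$ onto $\ker(\V_S-a)$. Therefore
  $\phi=V^{1/2}F_S^*u+o(1)$. In particular $\|u\|$ stays away from zero,
  and division by $\|u\|$ gives \eqref{vectors}. If $a$ is simple, the
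  phase of $u$ can be absorbed into $\psi_\lambda$.

  \smallskip
  For the last two parts, let $e>0$, let $\psi$ be in the form domain of
  $T$, and put $E=(\psi,(T+e)\psi)$. We decompose
  \begin{equation}\label{split}
    |V|^{1/2}\psi=Yu+g\,,\qquad
    g=\big(1+f(e)YY^*\big)^{-1}|V|^{1/2}\psi\,,\quad u=f(e)Y^*g\,.
  \end{equation}
  By \eqref{upper}, the number $Q=(g,(1+f(e)YY^*)g)$ satisfies
  \[
    Q=(g,|V|^{1/2}\psi)\le\|X_e^*g\|\sqrt E\le\sqrt{KQE}\,.
  \]
  In other words,
  \begin{equation}\label{size}
    \|g\|^2+\|u\|^2/f(e)=Q\le KE\,.
  \end{equation}
  Expanding $(\psi,V\psi)=(Yu+g,J(Yu+g))$, we also have
  \begin{equation}\label{lower}
    (\psi,V\psi)\ge(u,\V_Su)-2\|Yu\|\,\|g\|-\|g\|^2\,.
  \end{equation}

  (iii) Let $j>N$ and $e=e_j(\lambda)>0$. Since $u$ depends linearly on
  $\psi$, the span of the first $j$ eigenvectors of $H_\lambda$ contains a
  $\psi\ne0$ for which $u$ is orthogonal to the $N$ eigenvectors of $\V_S$
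  with negative eigenvalue. Then $(u,\V_Su)\ge0$, and \eqref{size} and
  \eqref{lower} give
  \[
    0\ge E+\lambda(\psi,V\psi)
    \ge E\Big(1-\lambda K-2\lambda K\|Y\|\sqrt{f(e)}\Big)\,.
  \]
  For $\lambda\le1/(2K)$ it follows that
  $\lambda^2f(e)\ge(4K\|Y\|)^{-2}$.

  \smallskip
  (iv) The hypothesis says that $(u,\V_Su)\ge\delta\|Yu\|^2$. Hence
  \eqref{lower} and \eqref{size} give
  \[
    (\psi,V\psi)\ge-(1+\delta^{-1})\|g\|^2\ge-(1+\delta^{-1})KE\,.
  \]
  If $\lambda(1+\delta^{-1})K\le1$, then $H_\lambda+e\ge0$ for every
  $e>0$, and so $H_\lambda\ge0$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem}]
  We use $P$ as a coordinate near $S$, in the standard way (compare
  \cite[Section~4.1]{CM}). By (T2) and (T3) there is a $0<\tau\le1$ such
  that $\Omega_\tau=\{|P|\le\tau\}$ is a compact subset of the interior of
  $\Omega$. Along the flow $\Phi_t$ of the $C^1$ vector field
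  $\nabla P/|\nabla P|^2$, the function $P$ increases at unit speed. Hence
  $(t,\omega)\mapsto\Phi_t(\omega)$ is a $C^1$ diffeomorphism of
  $[-\tau,\tau]\times S$ onto $\Omega_\tau$, with
  \[
    P(\Phi_t(\omega))=t\,,\qquad|\Phi_t(\omega)-\omega|\le C|t|\,.
  \]
  Its Jacobian $\rho(t,\omega)$ is continuous and positive, and
  $\rho(0,\omega)=|\nabla P(\omega)|^{-1}$.

  Let $g\in L^2(\R^n)$ with $\|g\|=1$. All constants below are independent
  of $g$, $t$ and $e$. Put $\varphi=|V|^{1/2}g\in L^1(\R^n)$ and
  \[
    m(t)=\int_S|\hat\varphi(\Phi_t(\omega))|^2\rho(t,\omega)\,d\omega\,,
    \qquad\text{so that}\qquad m(0)=\|Y^*g\|^2\,.
  \]
  The Fourier transform of $X_e^*g$ is $(T+e)^{-1/2}\hat\varphi$. Outside
  $\Omega_\tau$ we have $(T+e)^{-1}\le C(T+1)^{-1}$, so this region
  contributes at most $C\|X_1\|^2$ to $\|X_e^*g\|^2$. Thus
  \begin{equation}\label{rep}
    \|X_e^*g\|^2=\int_{-\tau}^{\tau}\frac{m(t)}{|t|^r+e}\,dt+O(1)\,.
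  \end{equation}
  Schwarz's inequality gives
  $|\hat\varphi|^2\le\|\varphi\|_1^2\le\|V\|_1$ and
  \begin{equation}\label{modulus}
    |\hat\varphi(p)-\hat\varphi(p')|^2
    \le\int_{\R^n}|V(x)|\min\big\{4,|x|^2|p-p'|^2\big\}\,dx\,.
  \end{equation}
  The right side tends to zero with $|p-p'|$, by dominated convergence.
  Consequently $m$ is bounded and $m(t)\to m(0)$ as $t\to0$, both
  uniformly in $g$. By \eqref{fe}, the functions
  $f(e)^{-1}(|t|^r+e)^{-1}$ form an approximate identity on
  $[-\tau,\tau]$ as $e\to0$. Dividing \eqref{rep} by $f(e)$, we obtain
  $(g,A_eg)\to(g,A_0g)$ uniformly in $g$. This is the first claim.

  To prove \eqref{upper} it suffices to show that
  \begin{equation}\label{mbound}
    m(t)\le C\big(m(0)+|t|^\kappa\big)\qquad\text{for some }\kappa>r-1\,.
  \end{equation}
  Indeed, $|t|^{\kappa-r}$ is then integrable on $[-\tau,\tau]$, and
  \eqref{rep} and \eqref{fe} give
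  $\|X_e^*g\|^2\le C(f(e)\|Y^*g\|^2+1)$.

  Assume (M1). Since $\min\{4,y^2\}\le4|y|^\kappa$, \eqref{modulus} implies
  \[
    |\hat\varphi(\Phi_t(\omega))|^2\le2|\hat\varphi(\omega)|^2+C|t|^\kappa\,,
  \]
  and integration over $S$ gives \eqref{mbound}.

  Assume (M2). On $\Omega_\tau$ the function $P$ is continuous and $|P|$
  is radial, so $P$ is radial there. Hence $S$ consists of finitely many
  spheres centered at the origin, and $\Phi_t$ dilates them to spheres of
  radii $k_l(t)>0$, with $|k_l(t)-k_l(0)|\le C|t|$. It follows that $m(t)$
  is bounded above and below by positive multiples of $\sum_lI(k_l(t))$,
  where
  \[
    I(k)=k\int_{\Ss^{n-1}}|\hat\varphi(k\xi)|^2\,d\xi
  \]
  and $d\xi$ is the uniform probability measure. Under this measure, the
  component of $\xi$ in any fixed direction has the density
  $\eta(z)=c_n(1-z^2)^{(n-3)/2}\chi_{[-1,1]}(z)$. Therefore
  \[
    I(k)=(2\pi)^{-n}\iint\overline{\varphi(x)}\varphi(y)
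    \int_\R\ee^{\ii z|x-y|}\,\eta(z/k)\,dz\,dx\,dy\,.
  \]
  Since $n\ge3$, $\eta(z/k)$ is non-decreasing in $k$. Its integral over
  $z$ equals $k$, and so
  \[
    |I(k)-I(k')|\le\|V\|_1\int_\R|\eta(z/k)-\eta(z/k')|\,dz
    =\|V\|_1\,|k-k'|\,.
  \]
  This gives \eqref{mbound} with $\kappa=1>r-1$.
\end{proof}

\end{document}
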